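\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\poly}{{\mathcal P}}
\newcommand{\good}{{\mathcal G}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Log-concave measures with Gaussian rate of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the log-concave probability measures on $\Rd$ for which Sobolev
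functions can be approximated by polynomials at the same rate as for the
Gaussian measure. They are precisely those with subgaussian tails. Bizeul and
Klartag, who proved this rate for strongly log-concave measures, observed that
no simple criterion was available even on the line.

The characterization is quantitative in high dimension. Up to universal factors,
the best constant lies between $\rho$ and $\rho+\sigma^2\log 2d$, where $\rho$
is the log-Sobolev constant and $\sigma^2\leq\rho$ is the norm of the covariance
matrix. The lower bound is due to Bizeul and Klartag. The upper bound is a
special case of a Jackson inequality for arbitrary log-concave measures, which
controls the error in degree $m$ by the moments of order $2m$ of Lipschitz
functions.

The logarithm is absent for products of one-dimensional measures, and for all
measures once the degree reaches the dimension. For rates slower than the
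Gaussian one by a power, it is absent once the degree exceeds a power of
$\log 2d$. Whether it can always be omitted is left open.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and overview}\label{sec:introduction}

The subject of this paper is the speed of polynomial approximation with respect
to a log-concave probability measure in any number of variables. We show that
this speed is governed by concentration of measure. This section describes the
problem, states the main results and explains the proof. A reader who only wants
to use the estimates can go from here to Sections~\ref{sec:rate}
and~\ref{sec:applications}.

Let $\mu$ be a probability measure on $\Rd$ with a log-concave density, and let
$\poly_{<m}$ denote the polynomials of degree less than $m$. For $m\geq 1$ the
\emph{Jackson constant} $J_m(\mu)$ is the smallest number such that
\begin{equation*}
\inf_{q\in\poly_{<m}}\Vert f-q\Vert_{L_2(\mu)}\leq J_m(\mu)\,\Vert\nabla
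f\Vert_{L_2(\mu)}\quad(f\in H^1(\mu)).
\end{equation*}
Thus $J_1(\mu)^2$ is the Poincar\'e constant. We put
\begin{equation*}
K(\mu)=\sup_{m\geq 1}\,mJ_m(\mu)^2,
\end{equation*}
and say that $\mu$ has \emph{Gaussian rate} if $K(\mu)<\infty$.

The following cases summarize what is known.
\begin{enumerate}
\item For the standard Gaussian measure $J_m=m^{-1/2}$, by the Hermite
expansion.
\item For the densities proportional to $\exp(-\vert x\vert^\alpha)$ on the
line, with $\alpha>1$, the order of $J_m$ is $m^{1/\alpha-1}$
\cite{Freud,LevinLubinsky}. Estimates for product measures can be obtained from
the tensorization principle in \cite{BKexp}.
\item For a positive log-concave density $e^{-V}$ on the line, $J_m\to 0$ if and
only if $V(x)/\vert x\vert\to\infty$ at infinity. This is Lubinsky's criterion
\cite{Lubinsky}, in the form given in \cite{BK}.
\item If $\mu$ is $1$-strongly log-concave, then $K(\mu)\leq 1$ in every
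dimension. This is a recent theorem of Bizeul and Klartag \cite{BK}.
\end{enumerate}

The hypothesis in (4) is a pointwise curvature condition, and it is far from
necessary. In \cite{BK} it is pointed out that no simple criterion for Gaussian
rate is known, even for log-concave measures on the line. A necessary condition
is proved there: if $\rho(\mu)$ is the best constant in the log-Sobolev
inequality
\begin{equation*}
\Ent_\mu(f^2)\leq 2\rho(\mu)\int\vert\nabla f\vert^2\,d\mu,
\end{equation*}
then $\rho(\mu)\leq CK(\mu)$. The question remains whether this condition is
sufficient. It matters in statistics, since Gaussian rate is the hypothesis of
the minimax bounds for learning Lipschitz functions in \cite{BKlearning}. As far
as we know, $K(\mu)$ has not previously been bounded in terms of $\rho(\mu)$,
with any dependence on the dimension.

Our first result answers the question. We write $\sigma(\mu)^2$ for the operator
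norm of the covariance matrix of $\mu$, so that $\sigma(\mu)^2\leq\rho(\mu)$.

\begin{theorem}\label{thm:gaussianrate}
There are universal constants $c,C>0$ such that, for every log-concave measure
$\mu$ on $\Rd$,
\begin{equation}\label{eq:gaussianrate}
c\,\rho(\mu)\leq K(\mu)\leq C\left(\rho(\mu)+\sigma(\mu)^2\log 2d\right).
\end{equation}
Furthermore, $\mu$ has Gaussian rate if and only if
$\int\exp(\epsilon\vert x\vert^2)\,d\mu<\infty$ for some $\epsilon>0$.
\end{theorem}

The upper bound is one case of an estimate which needs no assumption on the
tails. For $p\geq 2$ let
\begin{equation*}
R_p(\mu)=\sup\left\{\,\Bigl\Vert F-\int F\,d\mu\Bigr\Vert_{L_p(\mu)}\Bigm|
F\text{ is $1$-Lipschitz}\,\right\}.
\end{equation*}
We will show in Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} that,
for all $m\geq 1$,
\begin{equation}\label{eq:intro}
J_m\leq C\left(\frac{R_{2m}}{m}+\sigma\sqrt{\frac{\log 2d}{m}}\right)
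\quad\text{and}\quad
\frac{J_1+\dots+J_m}{m}\geq c\,\frac{R_{2m}}{m}.
\end{equation}
For $m\geq d$ the logarithmic term can be dropped, and linear functions suffice
in the definition of $R_{2m}$. This extends (2) and (3) above to arbitrary
log-concave measures in arbitrary dimension.

We now describe the method. Let $\mu_s$ be the convolution of $\mu$ with a
Gaussian of covariance $sI$. As in \cite{BK}, the task is to show that a
function annihilating $\poly_{<m}$ is strongly damped by this convolution. If
$s$ is large enough the damping is exponential in $m$, and it can therefore
absorb a loss of $e^{Cm}$. Consequently we do not need curvature for $\mu$
itself. It is enough to find a strongly log-concave measure which majorizes
$\mu_s$ up to a factor $e^{Cm}$, outside an exponentially small set. The theorem
of Bizeul and Klartag for the majorant is then transferred to $\mu$.

When $m\geq d$ a Gaussian is such a majorant. The real difficulty lies in the
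range $m\ll d$. It is known from stochastic localization that, for
$s\geq C\sigma^2\log 2d$, the potential of $\mu_s$ is strongly convex at
\emph{most} points. This does not yet give a majorant, because the segment
between two typical points can consist almost entirely of atypical ones. We
therefore compose two heat flows to obtain a map which hardly moves typical
points, and which turns such segments into curves of comparable length through
typical points.

Two reservations should be made. First, we do not prove that $K(\mu)\leq
C\rho(\mu)$ in all dimensions. We obtain this for products of one-dimensional
measures and, of course, whenever $\rho\geq\sigma^2\log 2d$. In general a factor
$\log 2d$ separates the two sides of \eqref{eq:gaussianrate}. Second, the
estimates containing $\log 2d$ use the recent solution of the
Kannan--Lov\'asz--Simonovits conjecture \cite{BKL,BalKas}. With Klartag's
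earlier bound \cite{Klartag} the same proofs give $\log^2 2d$ instead. The
results for $m\geq d$, and hence the criterion for Gaussian rate, use neither.

The remaining sections are arranged in the following way.

Section~\ref{sec:basics} fixes the notation and states the results that we
quote.

Section~\ref{sec:transfer} introduces the majorants, which we call admissible
measures, and proves the transfer theorem. These measures are constructed in
Section~\ref{sec:construction}.

The two inequalities in \eqref{eq:intro} are established in
Section~\ref{sec:rate}. Section~\ref{sec:applications} contains their
consequences, including Theorem~\ref{thm:gaussianrate}.

Appendix~\ref{app:covariance} gives the known estimate from stochastic
localization in the form that we need.

\section{Notations and auxiliary results}\label{sec:basics}

The letters $c$ and $C$ denote positive universal constants which may change
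from line to line; any dependence on a parameter is indicated. For matrices
$\Vert\,.\,\Vert$ is the operator norm. A log-concave measure is always a
probability measure with a log-concave density. It is
$\tau^{-1}$-\emph{strongly log-concave} if its density is $e^{-V}$ with
$V(x)-\vert x\vert^2/2\tau$ convex. The space $H^1(\mu)$ is the completion of
$C_c^\infty(\Rd)$ in the Sobolev norm. We call a smooth function \emph{tame} if
it and all its derivatives have at most polynomial growth.

Throughout, $\mu$ is a log-concave measure on $\Rd$ and $X$ has law $\mu$. All
constants under consideration are invariant under translation, so we assume
$\E X=0$. Let $(B_u)$ be an independent standard Brownian motion and put
$Y_u=X+B_u$. The laws of $B_u$ and $Y_u$ are $\gamma_u$ and
$\mu_u=\mu*\gamma_u$, and $p_u$ is the density of $\mu_u$. We let
\begin{equation*}
P_u\phi(x)=\E\,\phi(x+B_u),\qquad Q_ug(y)=\E[\,g(X)\mid Y_u=y\,].
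\end{equation*}
Then $Q_u:L_2(\mu)\to L_2(\mu_u)$ is a contraction with adjoint $P_u$, and $P_u$
preserves $\poly_{<m}$.

The conditional law of $X$ given $Y_u=y$ is called the posterior. It is
$u^{-1}$-strongly log-concave. Its mean $a_u(y)$ and covariance $A_u(y)$ satisfy
\begin{equation}\label{eq:posterior}
-\nabla\log p_u(y)=\frac{y-a_u(y)}{u},\qquad \nabla a_u=\frac{A_u}{u},\qquad
0\leq A_u\leq uI.
\end{equation}
The two identities do not use log-concavity. Hence $-\nabla^2\log p\leq u^{-1}I$
whenever $p$ is the density of the convolution of a probability measure with
$\gamma_u$.

We use some standard facts, for which see \cite{BGL}. A $\tau^{-1}$-strongly
log-concave measure $\nu$ satisfies $\Var_\nu f\leq\tau\int\vert\nabla
f\vert^2d\nu$ and Talagrand's inequality $\mathcal W_2(\nu',\nu)^2\leq
2\tau\,\mathrm{KL}(\nu'\,\Vert\,\nu)$. By Pr\'ekopa's theorem $\nu*\gamma_u$ is
$(\tau+u)^{-1}$-strongly log-concave. By Herbst's argument, for $\mu$ and for
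$\gamma_u$ respectively,
\begin{equation}\label{eq:herbst}
R_p(\mu)\leq C\sqrt{p\,\rho(\mu)},\qquad R_p(\mu_u)\leq R_p(\mu)+C\sqrt{pu}.
\end{equation}
For the second inequality one writes $F(Y_u)=(F(Y_u)-P_uF(X))+P_uF(X)$. Finally,
\begin{equation}\label{eq:distance}
\Vert\dist(\,.\,,S)\Vert_{L_p(\mu)}\leq 3R_p(\mu)\quad\text{if }\mu(S)\geq 1/2,
\end{equation}
since the mean of $\dist(\,.\,,S)$ is then at most $2^{1/p}R_p(\mu)$.

The deeper results that we quote are collected in one statement.

\begin{theorem}\label{thm:quoted}
Let $\mu$ be a log-concave measure on $\Rd$.
\begin{enumerate}
\item \textup{(Bizeul--Klartag \cite[Theorems 1.1 and 1.2]{BK})} If $\mu$ is
$\tau^{-1}$-strongly log-concave, then $K(\mu)\leq\tau$. In all cases
$\rho(\mu)\leq CK(\mu)$.
\item \textup{(Klartag--Putterman \cite{KP}; see also \cite{BK})} Let $g$ be
tame and nonzero in $L_2(\mu)$, and put $H(u)=\Vert Q_ug\Vert_{L_2(\mu_u)}^2$.
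For $u>0$ one has $Q_ug\in H^1(\mu_u)$ and $H'(u)=-\Vert\nabla
Q_ug\Vert_{L_2(\mu_u)}^2$, and $\log H$ is convex on $(0,\infty)$.
\item \textup{(Bourgain \cite{Bourgain}, Bobkov \cite{Bobkov}, Carbery--Wright
\cite{CW})} There is a universal $\kappa\geq 2$ such that $\Vert
q\Vert_{L_4(\mu)}\leq\kappa^m\Vert q\Vert_{L_2(\mu)}$ for $q\in\poly_{<m}$.
\item \textup{(E.~Milman \cite{Milman1,Milman2})} One has $J_1(\mu)\leq
CR_2(\mu)$. If $p\geq 2$ and $\mu(E)\leq e^{-p}$, then the boundary measure of
the Borel set $E$ is at least $c\,p\,\mu(E)/R_p(\mu)$.
\item \textup{(The KLS theorem \cite{BKL,BalKas}, also proved by Song and
Zhang)} One has $J_1(\mu)\leq C\sigma(\mu)$.
\end{enumerate}
\end{theorem}

The second statement in (4) is read off from its sources as follows. By
\eqref{eq:distance} the complement of the $r$-neighborhood of a set of measure
at least $1/2$ has measure at most $(3R_p/r)^p$. Now
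\cite[Theorem 1.1]{Milman2} gives the statement when $\mu(E)=e^{-p}$. It extends
to smaller sets since the isoperimetric profile is concave \cite{Milman1}.

\section{Admissible measures and transfer of approximation}\label{sec:transfer}

In this section we show that a strongly log-concave majorant of $\mu_s$ yields a
Jackson inequality for $\mu$. The main result is Theorem~\ref{thm:transfer}.

\subsection{Admissible measures}

\begin{definition}\label{def:admissible}
Let $m\geq 1$ be an integer, $s>0$ and $L\geq 1$. A probability measure $\nu$
with positive density is \emph{$(m,s,L)$-admissible for $\mu$} if it is
$(Ls)^{-1}$-strongly log-concave and
\begin{equation*}
\Bigl\Vert\log_+\frac{d\mu_s}{d\nu}\Bigr\Vert_{L_m(\mu_s)}\leq Lm.
\end{equation*}
\end{definition}

The property of $\nu$ to be transferred is the following consequence of the
theorem of Bizeul and Klartag.

\begin{lemma}\label{lem:strong}
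Let $\nu$ be $\tau^{-1}$-strongly log-concave, let $u>0$, and let $\phi$ be a
Borel function with $\vert\phi\vert\leq 1$. Then there exists $q\in\poly_{<m}$
such that
\begin{equation*}
\Vert P_u\phi-q\Vert_{L_2(\nu)}\leq\left(\frac{\tau}{\tau+u}\right)^{m/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q$ be the orthogonal projection of $P_u\phi$ on $\poly_{<m}$ in $L_2(\nu)$.
Then $h=P_u\phi-q$ is tame, and we may assume it is nonzero. Define $Q_v$ with
respect to $\nu$ and put $H(v)=\Vert Q_vh\Vert_2^2$. Since $P_v$ preserves
$\poly_{<m}$, the function $Q_vh$ is orthogonal to $\poly_{<m}$ in
$L_2(\nu*\gamma_v)$. Parts (1) and (2) of Theorem~\ref{thm:quoted} give
$mH(v)\leq-(\tau+v)H'(v)$. Hence $(\tau+v)^mH(v)$ is nonincreasing, and
$H(u)\leq(\tau/(\tau+u))^m\Vert h\Vert_2^2$. The lemma follows, because
\begin{equation*}
\Vert h\Vert_2^2=\int h\,P_u\phi\,d\nu=\int Q_uh\cdot\phi\,d(\nu*\gamma_u)\leq
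H(u)^{1/2}.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:Lone}
For $L\geq 1$ and $0<\eta<1$ there exists $N=N(L,\eta)>1$ with the following
property. If $\mu$ has an $(m,s,L)$-admissible measure and $g\in L_2(\mu)$ is
orthogonal to $\poly_{<m}$, then
\begin{equation*}
\Vert Q_tg\Vert_{L_1(\mu_t)}\leq\eta^m\Vert g\Vert_{L_2(\mu)}\quad(t\geq Ns).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\nu$ be admissible. Put $\lambda=10\kappa/\eta$ and
\begin{equation*}
\Omega=\{\,d\mu_s/d\nu\leq\exp(\lambda^4Lm)\,\}.
\end{equation*}
By Markov's inequality $\mu_s(\Omega^c)\leq\lambda^{-4m}$.

Let $\vert\phi\vert\leq 1$, put $F=P_{t-s}\phi$, and take $q$ from
Lemma~\ref{lem:strong} with $\tau=Ls$ and $u=t-s$. With norms taken in
$L_2(\mu_s)$ we have
\begin{equation*}
\Vert(F-q)1_\Omega\Vert\leq\left(\frac{L\exp(\lambda^4L)}{L+N-1}\right)^{m/2}
\leq\frac{\eta^m}{2},
\end{equation*}
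provided that $N$ is large in terms of $L$ and $\eta$. H\"older's inequality and
Theorem~\ref{thm:quoted}(3), applied to $\mu_s$, give
\begin{equation*}
\Vert q1_{\Omega^c}\Vert\leq\lambda^{-m}\kappa^m\Vert q\Vert=(\eta/10)^m\Vert
q\Vert.
\end{equation*}
As $\vert F\vert\leq 1$, we see that $\Vert q\Vert\leq 3/2+\Vert q\Vert/10$, so
$\Vert q\Vert\leq 2$. Also $\Vert F1_{\Omega^c}\Vert\leq(\eta/10)^m$. Altogether
$\Vert F-q\Vert\leq\eta^m/2+3(\eta/10)^m\leq\eta^m$.

Now $\E\,g(X)q(Y_s)=\int g\,P_sq\,d\mu=0$, and therefore
\begin{equation*}
\int Q_tg\cdot\phi\,d\mu_t=\E\,g(X)(F-q)(Y_s)\leq\eta^m\Vert g\Vert_{L_2(\mu)}.
\end{equation*}
Taking the supremum over $\phi$ finishes the proof.
\end{proof}

\subsection{From smoothing to approximation}

Two further steps are needed: from $L_1$ to $L_2$, and from time $t$ back to
time $t/m$. Both use the convexity in Theorem~\ref{thm:quoted}(2).

\begin{lemma}\label{lem:Ltwo}
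There is a universal $\epsilon_0\in(0,1/2]$ such that the following holds. Let
$g$ be tame with $\Vert g\Vert_{L_2(\mu)}=1$, and suppose that $p\geq 2$ and
$t>0$ satisfy $R_p(\mu)\leq\sqrt{pt}$. Then
\begin{equation*}
\Vert Q_tg\Vert_{L_2(\mu_t)}\leq\max\left(e^{-\epsilon_0p},\,2e^p\Vert
Q_tg\Vert_{L_1(\mu_t)}\right).
\end{equation*}
\end{lemma}

\begin{proof}
Put $h=Q_tg$ and take norms with respect to $\mu_t$. The function
$\psi=(\vert h\vert-e^p\Vert h\Vert_1)_+$ vanishes outside a set of measure at
most $e^{-p}$, and $R_p(\mu_t)\leq C\sqrt{pt}$ by \eqref{eq:herbst}.
Theorem~\ref{thm:quoted}(4) and the co-area formula give
$\Vert\psi^2\Vert_1\leq C\sqrt{t/p}\,\Vert\nabla(\psi^2)\Vert_1$. By the
Cauchy--Schwarz inequality this implies
\begin{equation}\label{eq:nash}
\Vert h\Vert_2\leq e^p\Vert h\Vert_1+\Vert\psi\Vert_2\leq e^p\Vert
h\Vert_1+C\sqrt{t/p}\,\Vert\nabla h\Vert_2.
\end{equation}
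Suppose $\Vert h\Vert_2>e^{-\epsilon_0p}$. The function $\log H$ in
Theorem~\ref{thm:quoted}(2) is convex and nonpositive, so
\begin{equation*}
\frac{\Vert\nabla h\Vert_2^2}{\Vert h\Vert_2^2}=-(\log H)'(t)\leq\frac{-\log
H(t)}{t}\leq\frac{2\epsilon_0p}{t}.
\end{equation*}
If $\epsilon_0$ is small enough, the last term in \eqref{eq:nash} is therefore
at most $\Vert h\Vert_2/2$.
\end{proof}

\begin{lemma}\label{lem:telescope}
Suppose that $\Vert Q_tg\Vert_{L_2(\mu_t)}\leq e^{-\epsilon_0m}\Vert
g\Vert_{L_2(\mu)}$ for all tame $g$ orthogonal to $\poly_{<m}$ in $L_2(\mu)$.
Then
\begin{equation*}
J_m(\mu)\leq C\left(\sqrt{t/m}+J_1(\mu)/m\right).
\end{equation*}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Rd)$ with $\Vert\nabla f\Vert_{L_2(\mu)}\leq 1$, and let
$g$ be the component of $f$ orthogonal to $\poly_{<m}$. Put $u_j=jt/m$, and
define
\begin{equation*}
f_j=\E[\,f(X)\mid Y_{u_j}],\qquad g_j=\E[\,g(X)\mid Y_{u_j}]\quad(0\leq j\leq m).
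\end{equation*}
These are reversed martingales for the $\sigma$-algebras generated by
$(Y_u)_{u\geq u_j}$. Hence
\begin{equation*}
\Vert g\Vert_2^2=\E f_0g_0=\sum_{j=0}^{m-1}\E(f_j-f_{j+1})(g_j-g_{j+1})+\E
f_mg_m.
\end{equation*}
The Poincar\'e inequality for the posterior gives
\begin{equation*}
\Vert f_j-f_{j+1}\Vert_2^2\leq\E\Var(f(X)\mid Y_{u_{j+1}})\leq u_{j+1}.
\end{equation*}
The hypothesis and the convexity of $\log H$ give $\Vert
g_j-g_{j+1}\Vert_2\leq\Vert g_j\Vert_2\leq e^{-\epsilon_0j}\Vert g\Vert_2$.
Since $g$ has mean zero, the last term is at most
$J_1(\mu)e^{-\epsilon_0m}\Vert g\Vert_2$. We conclude that
\begin{equation*}
\Vert g\Vert_2\leq\sqrt{t/m}\,\sum_{j=0}^\infty\sqrt{j+1}\,e^{-\epsilon_0j}
+J_1(\mu)e^{-\epsilon_0m},
\end{equation*}
which proves the lemma.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
If $\mu$ has an $(m,s,L)$-admissible measure, then
\begin{equation*}
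J_m(\mu)\leq C(L)\left(\sqrt{\frac sm}+\frac{R_{2m}(\mu)}{m}\right).
\end{equation*}
\end{theorem}

\begin{proof}
Put $t=N(L,e^{-4})s+R_{2m}(\mu)^2/m$. Let $g$ be tame, of norm one and
orthogonal to $\poly_{<m}$. Proposition~\ref{prop:Lone} and
Lemma~\ref{lem:Ltwo}, with $p=2m$, show that
\begin{equation*}
\Vert Q_tg\Vert_2\leq\max(e^{-2\epsilon_0m},2e^{-2m})\leq e^{-\epsilon_0m}.
\end{equation*}
Now apply Lemma~\ref{lem:telescope} and use $J_1\leq CR_2\leq CR_{2m}$.
\end{proof}

\section{Construction of admissible measures}\label{sec:construction}

We give two constructions. The first is elementary and requires $m\geq d$. The
second, Theorem~\ref{thm:admissible}, works in all degrees and occupies most of
this section.

\subsection{Large degrees}

\begin{proposition}\label{prop:large}
Let $m\geq d$ and $s=\Vert\,\vert X\vert\,\Vert_{2m}^2/m$. Then $\gamma_s$ is
$(m,s,5)$-admissible for $\mu$.
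\end{proposition}

\begin{proof}
Since $p_s\leq(2\pi s)^{-d/2}$, we have $\log(d\mu_s/d\gamma_s)(y)\leq\vert
y\vert^2/2s$. Furthermore
$\Vert\,\vert Y_s\vert\,\Vert_{2m}\leq\sqrt{ms}+\sqrt{(d+2m)s}\leq 3\sqrt{ms}$.
\end{proof}

\subsection{The posterior mean on a large set}\label{subsec:mean}

In this subsection we assume that
\begin{equation}\label{eq:small}
\sigma(\mu)^2\log 2d\leq c_0,
\end{equation}
where the small universal constant $c_0$ is fixed in the proof of
Lemma~\ref{lem:segments}. Proposition~\ref{prop:covariance} then shows that the
derivative of the posterior mean is small at most points. Our aim is to turn
this into a statement on pairs of points.

The maps in the next proof are transports along the heat flow, as studied by Kim
and Milman \cite{KimMilman}. For their Lipschitz properties see also
\cite{KP,MS}.

\begin{lemma}\label{lem:segments}
Let $V$ and $V'$ both have law $\mu_{1/4}$, with an arbitrary joint law. Let $Z$
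be an independent standard Gaussian vector, and put $W=V+Z/2$ and $W'=V'+Z/2$.
Then
\begin{equation}\label{eq:segments}
\E\left(\vert a_{1/2}(W)-a_{1/2}(W')\vert-\tfrac12\vert W-W'\vert\right)_+\leq
\frac1{200}.
\end{equation}
\end{lemma}

\begin{proof}
Write $b=a_{1/2}$, which is $1$-Lipschitz by \eqref{eq:posterior}. We may assume
$\sigma^2\leq 1/40$, so that $\E\vert V\vert^2\leq d/2$. Put
\begin{equation*}
r=10^5d,\qquad T=5r^2,\qquad\delta=r^{-4}.
\end{equation*}
Let $\mathcal E$ be the event that $\vert V\vert\leq r$ and $\vert V'\vert\leq
r$, and let $\alpha$ be an independent uniform variable on $[0,1]$. Let $\zeta$
be the law of $1_{\mathcal E}\,((1-\alpha)V+\alpha V')$. It is supported in the
ball of radius $r$.

\emph{Step 1: two flows.} For $1/2\leq u\leq T$ let $q_u$ be the density of
$\zeta*\gamma_{u-1/4}$, and put
\begin{equation*}
\widetilde p_u=(1-\delta)p_u+\delta q_u,\qquad v_u=-\tfrac12\nabla\log
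p_u,\qquad\widetilde v_u=-\tfrac12\nabla\log\widetilde p_u.
\end{equation*}
Note that $\widetilde p_u$ is the convolution of a probability measure with
$\gamma_{u-1/4}$. By \eqref{eq:posterior} and the comment following it, the
symmetric matrices $\nabla v_u$ and $\nabla\widetilde v_u$ satisfy
\begin{equation}\label{eq:fields}
\nabla v_u=\frac{I}{2u}-\frac{A_u}{2u^2}\geq 0,\qquad\nabla\widetilde
v_u\leq\frac{I}{2(u-1/4)}.
\end{equation}
Let $\Phi_u$ and $\widetilde\Phi_u$ be the flows of these smooth fields,
starting from the identity at time $1/2$. The field $v_u$ is globally Lipschitz,
so $\Phi_u$ is a diffeomorphism. The one-sided bound for $\widetilde v_u$
excludes explosion, so $\widetilde\Phi_u$ is smooth, injective and defined
everywhere.

The heat equation for $\widetilde p_u$ is the continuity equation for
$\widetilde v_u$. Hence $\widetilde
p_u(\widetilde\Phi_u)\det\nabla\widetilde\Phi_u=\widetilde p_{1/2}$. As both
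densities have mass one, $\widetilde\Phi_u$ transports $\widetilde p_{1/2}$ to
$\widetilde p_u$. In the same way $\Phi_u$ transports $p_{1/2}$ to $p_u$.
Gr\"onwall's lemma and \eqref{eq:fields} give
\begin{gather}
\Vert\nabla\widetilde\Phi_T\Vert\leq 2\sqrt T,\qquad\Vert(\nabla\Phi_u)^{-1}\Vert
\leq 1,\label{eq:crude}\\
\Vert\nabla\Phi_T(w)^{-1}\Vert\leq\frac1{\sqrt{2T}}\exp\left(\int_{1/2}^T
\frac{\Vert A_u(\Phi_u(w))\Vert}{2u^2}\,du\right).\label{eq:fine}
\end{gather}
The map that we will use is $\Theta=\Phi_T^{-1}\circ\widetilde\Phi_T$.

\emph{Step 2: $\Theta$ hardly moves $W$ and $W'$.} Differentiating
$\Phi_u^{-1}\circ\widetilde\Phi_u$ with respect to $u$ and using
\eqref{eq:crude}, we find
\begin{equation*}
\vert\Theta(w)-w\vert\leq\int_{1/2}^T\vert\widetilde
v_u-v_u\vert(\widetilde\Phi_u(w))\,du.
\end{equation*}
A direct computation shows that
\begin{equation*}
(\widetilde v_u-v_u)\,\widetilde p_u=\frac\delta2\,(\nabla\log p_u-\nabla\log
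q_u)\,q_u.
\end{equation*}
Here $\int\vert\nabla q_u\vert\leq\sqrt{d/(u-1/4)}\leq 2\sqrt d$. The map
$\nabla\log p_u$ is $u^{-1}$-Lipschitz and has mean zero under $\mu_u$, so
$\vert\nabla\log p_u(y)\vert\leq(\vert y\vert+\E\vert Y_u\vert)/u$. Its integral
against $q_u$ is therefore at most $(r+\sqrt{du}+\sqrt{2du})/u\leq 2r+4\sqrt d$.
Hence $\int\vert\widetilde v_u-v_u\vert\,\widetilde p_u\leq 4\delta r$. Since
$W$ and $W'$ have density $p_{1/2}\leq 2\widetilde p_{1/2}$, we obtain
\begin{equation}\label{eq:displacement}
\E\vert\Theta(W)-W\vert=\E\vert\Theta(W')-W'\vert\leq 8\delta rT=40/r.
\end{equation}

\emph{Step 3: the good set.} Let $\good$ consist of all $w$ such that
\begin{equation*}
\Vert A_{1/2}(w)\Vert\leq\frac1{20}\quad\text{and}\quad\int_{1/2}^T\frac{\Vert
A_u(\Phi_u(w))\Vert}{u^2}\,du\leq 1.
\end{equation*}
Since $\nabla b=2A_{1/2}$, the chain rule, \eqref{eq:crude} and \eqref{eq:fine}
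give
\begin{equation}\label{eq:derivative}
\Vert\nabla(b\circ\Theta)(w)\Vert\leq
\begin{cases}
\sqrt{2e}/10\leq 1/2&\text{if $\Theta(w)\in\good$},\\
2\sqrt T\leq 5r&\text{for all $w$}.
\end{cases}
\end{equation}
Put $\beta=\mu_{1/2}(\good^c)$. We have $\Vert A_u\Vert\leq 2\sigma^2+u1_{\{\Vert
A_u\Vert>2\sigma^2\}}$, and the term $2\sigma^2$ contributes at most $1/2$ to
the integral in the definition of $\good$. Markov's inequality and
Proposition~\ref{prop:covariance} then show that
\begin{equation}\label{eq:beta}
\beta\leq d\,e^{-c/2\sigma^2}+2d\int_{1/2}^\infty
e^{-cu/\sigma^2}\,\frac{du}{u}\leq Cd\,(2d)^{-c/2c_0}.
\end{equation}

\emph{Step 4: $\Theta$ moves the segments into $\good$.} The measure $\mu_{1/4}$
gives mass at least $1/2$ to the ball of radius $r$. Hence $2p_T$ majorizes the
density of $\zeta_0*\gamma_{T-1/4}$ for a probability measure $\zeta_0$ on this
ball. By the joint convexity of $(q,p)\mapsto q^2/p$,
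\begin{equation*}
\int\frac{q_T^2}{p_T}\leq 2\iint\exp\left(\frac{\vert
x-x'\vert^2}{T-1/4}\right)d\zeta(x)\,d\zeta_0(x')\leq 2e.
\end{equation*}
The set $E=\Phi_T(\good^c)$ has $\int_Ep_T=\beta$, so $\int_Eq_T\leq
3\sqrt\beta$ by the Cauchy--Schwarz inequality. Put
$W_\alpha=(1-\alpha)W+\alpha W'$. On $\mathcal E$ it coincides with a random
vector of density $q_{1/2}\leq\delta^{-1}\widetilde p_{1/2}$. Since
$\Theta(w)\notin\good$ means that $\widetilde\Phi_T(w)\in E$, we conclude that
\begin{equation}\label{eq:bad}
\Prob(\mathcal E\text{ and }\Theta(W_\alpha)\notin\good)\leq
\delta^{-1}\int_E\widetilde p_T\leq r^4\beta+3\sqrt\beta.
\end{equation}

\emph{Step 5: conclusion.} Outside $\mathcal E$ the integrand in
\eqref{eq:segments} is at most
\begin{equation*}
\tfrac12\vert V-V'\vert\leq\max(\vert V\vert,\vert V'\vert)\leq(\vert
V\vert^2+\vert V'\vert^2)/r.
\end{equation*}
This contributes at most $d/r$. On $\mathcal E$ we have $\vert W-W'\vert\leq
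2r$, and we use
\begin{align*}
\vert b(W)-b(W')\vert\leq{}&\vert\Theta(W)-W\vert+\vert\Theta(W')-W'\vert\\
&+\vert W-W'\vert\int_0^1\Vert\nabla(b\circ\Theta)(W_\alpha)\Vert\,d\alpha.
\end{align*}
By \eqref{eq:displacement}, \eqref{eq:derivative} and \eqref{eq:bad}, the
left-hand side of \eqref{eq:segments} is at most
\begin{equation*}
\frac{d+80}{r}+10r^2\left(r^4\beta+3\sqrt\beta\right).
\end{equation*}
The first term is less than $1/1000$. By \eqref{eq:beta} so is the second, for
all $d$, once $c_0$ is small enough.
\end{proof}

\begin{proposition}\label{prop:largeset}
There is a closed set $S$ with $\mu_1(S)\geq 0.99$ such that
\begin{equation}\label{eq:largeset}
\vert a_1(y)-a_1(y')\vert\leq\tfrac12\vert y-y'\vert+1\quad(y,y'\in S).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the closed set of pairs $(y,y')$ for which $\vert
a_1(y)-a_1(y')\vert\geq\frac12\vert y-y'\vert+1$. We claim that
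$\Prob((Y,Y')\in\mathcal B)\leq 1/200$ whenever $Y$ and $Y'$ both have law
$\mu_1$.

Let $\mu^y$ be the posterior at time $1$. Then $\mu^{y'}$ is the exponential
tilt of $\mu^y$ by $y'-y$. Since $A_1\leq I$, we have
$\mathrm{KL}(\mu^{y'}\Vert\,\mu^y)\leq\vert y-y'\vert^2/2$, so $\mathcal
W_2(\mu^{y'},\mu^y)\leq\vert y-y'\vert$ by Talagrand's inequality. Given
$(Y,Y')$, draw $(X,X')$ from the optimal coupling of $\mu^Y$ and $\mu^{Y'}$, and
put
\begin{equation*}
V=(X+Y)/2,\qquad V'=(X'+Y')/2.
\end{equation*}
Both have the law of $X+B_1/2$, which is $\mu_{1/4}$. Define $W$ and $W'$ as in
Lemma~\ref{lem:segments}. Then $\E[\,\vert W-W'\vert\mid Y,Y']\leq\vert
Y-Y'\vert$.

By the formula for the Brownian bridge, the conditional law of $W$ given
$(Y,Y')=(y,y')$ is that of $Y_{1/2}$ given $Y_1=y$. Therefore
$\E[a_{1/2}(W)\mid Y,Y']=a_1(Y)$, and likewise for $W'$. Taking conditional
expectations in \eqref{eq:segments} we obtain
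\begin{equation*}
\E\left(\vert a_1(Y)-a_1(Y')\vert-\tfrac12\vert Y-Y'\vert\right)_+\leq 1/200,
\end{equation*}
and the claim follows from Markov's inequality.

For compact $F$, let $F'$ be the closed set of all $y'$ such that
$(y,y')\in\mathcal B$ for some $y\in F$. Strassen's theorem
\cite{Strassen}, \cite[Theorem 1.27]{Villani} states that
\begin{equation*}
\inf_\pi\pi(\mathcal B^c)=\sup_F\,\left(\mu_1(F)-\mu_1(F')\right),
\end{equation*}
where $\pi$ ranges over the couplings of $\mu_1$ with itself. By the claim there
exists $F$ with $\mu_1(F\setminus F')\geq 0.99$. No pair of points of
$F\setminus F'$ lies in $\mathcal B$, so the closure of this set is as required.
\end{proof}

\subsection{Arbitrary degrees}

We now extend the potential of $\mu_s$ from the set $S$ by the usual device of a
supremum of paraboloids.

\begin{theorem}\label{thm:admissible}
There is a universal constant $L$ such that $\mu$ has an $(m,s,L)$-admissible
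measure whenever
\begin{equation*}
s\geq c_0^{-1}\sigma(\mu)^2\log 2d\quad\text{and}\quad s\geq R_{2m}(\mu)^2/m.
\end{equation*}
\end{theorem}

\begin{proof}
After a dilation we may assume $s=1$. Then \eqref{eq:small} holds. Take $S$ from
Proposition~\ref{prop:largeset}, and put $D=\dist(\,.\,,S)$ and $U=-\log p_1$.
By \eqref{eq:posterior} we have $\nabla U(y)=y-a_1(y)$ and $0\leq\nabla^2U\leq
I$. As for any convex function with $1$-Lipschitz gradient,
\begin{equation}\label{eq:bregman}
\tfrac12\vert\nabla U(z)-\nabla U(y)\vert^2\leq U(z)-U(y)-\nabla
U(y)\cdot(z-y)\leq\tfrac12\vert z-y\vert^2.
\end{equation}
Define
\begin{equation*}
\widetilde U(z)=\sup_{y\in S}\left(U(y)+\nabla U(y)\cdot(z-y)+\tfrac1{16}\vert
z-y\vert^2\right).
\end{equation*}
Then $\widetilde U(z)-\vert z\vert^2/16$ is convex. We claim that
\begin{equation}\label{eq:sandwich}
U-\tfrac12D^2\leq\widetilde U\leq U+\tfrac18(3D+2)^2.
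\end{equation}

Fix $z$ and let $y_0\in S$ be a nearest point. The lower bound follows from the
choice $y=y_0$ and the second inequality in \eqref{eq:bregman}. As to the upper
bound, \eqref{eq:largeset} implies that $\vert y_0-y\vert\leq 2\vert\nabla
U(y_0)-\nabla U(y)\vert+2$ for $y\in S$. Hence
\begin{equation*}
\vert z-y\vert\leq 2\vert\nabla U(z)-\nabla U(y)\vert+3D(z)+2,
\end{equation*}
so that
\begin{equation*}
\tfrac1{16}\vert z-y\vert^2\leq\tfrac12\vert\nabla U(z)-\nabla
U(y)\vert^2+\tfrac18(3D(z)+2)^2.
\end{equation*}
The first inequality in \eqref{eq:bregman} now completes the proof of
\eqref{eq:sandwich}.

Put $M=\int e^{-\widetilde U}$ and let $\nu$ have density $e^{-\widetilde U}/M$.
This measure is $\frac18$-strongly log-concave. To bound $M$ we apply its
Poincar\'e inequality to $\psi=(1-D)_+$:
\begin{equation*}
\int\psi^2e^{-\widetilde U}-\frac1M\left(\int\psi e^{-\widetilde
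U}\right)^2\leq 8\int_{\{0<D<1\}}e^{-\widetilde U}.
\end{equation*}
By \eqref{eq:sandwich} the first integral is at least $0.99\,e^{-1/2}$, the
second is at most $e^{1/2}$, and the right-hand side is at most
$0.08\,e^{1/2}$. It follows that $M\leq 6$. Consequently
\begin{equation*}
\log\frac{d\mu_1}{d\nu}=\widetilde U-U+\log M\leq 3+3D^2.
\end{equation*}
Finally, \eqref{eq:distance} and \eqref{eq:herbst} give $\Vert
D\Vert_{L_{2m}(\mu_1)}\leq 3R_{2m}(\mu_1)\leq C\sqrt m$. Hence $\nu$ is
admissible with a universal $L\geq 8$.
\end{proof}

\section{The rate of approximation}\label{sec:rate}

The preceding two sections combine into the general Jackson inequality. We write
\begin{equation*}
w_p(\mu)=\sup_{\vert\theta\vert=1}\Vert X\cdot\theta\Vert_p
\end{equation*}
for the largest moment of a centered linear function. Evidently $w_p\leq R_p$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a log-concave measure on $\Rd$.
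\begin{enumerate}
\item For all $m\geq 1$,
\begin{equation*}
J_m(\mu)\leq C\left(\frac{R_{2m}(\mu)}{m}+\sigma(\mu)\sqrt{\frac{\log
2d}{m}}\right).
\end{equation*}
\item For all $m\geq d$ one has $J_m(\mu)\leq C\,w_{2m}(\mu)/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Theorems~\ref{thm:transfer}
and~\ref{thm:admissible}. For the second, note that $R_{2m}\leq 2\Vert\,\vert
X\vert\,\Vert_{2m}$. Theorem~\ref{thm:transfer} and Proposition~\ref{prop:large}
therefore give $J_m\leq C\Vert\,\vert X\vert\,\Vert_{2m}/m$. The unit sphere has
a $\frac12$-net with at most $5^d$ points, so $\Vert\,\vert
X\vert\,\Vert_{2m}\leq 2\cdot 5^{d/2m}w_{2m}\leq 5w_{2m}$.
\end{proof}

The next result shows that the term $R_{2m}/m$ cannot be improved on average.
Its use of the reverse H\"older inequality follows \cite[Section 4]{BK}.

\begin{proposition}\label{prop:converse}
For all $m\geq 1$ one has $R_{2m}(\mu)\leq C\sum_{k=1}^mJ_k(\mu)$.
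\end{proposition}

\begin{proof}
Put $v_1=1/2$ and $v_k=(2\kappa^k)^{-4}$ for $k\geq 2$. Suppose that $f\in
H^1(\mu)$ vanishes outside a set of measure at most $v_k$, and let $q$ be its
orthogonal projection on $\poly_{<k}$. If $k=1$, then $\Vert q\Vert_2^2\leq\Vert
f\Vert_2^2/2$. If $k\geq 2$, then
\begin{equation*}
\Vert q\Vert_2^2=\int qf\,d\mu\leq v_k^{1/4}\Vert q\Vert_4\Vert
f\Vert_2\leq\tfrac12\Vert q\Vert_2\Vert f\Vert_2.
\end{equation*}
In both cases $\Vert f\Vert_2\leq 2\Vert f-q\Vert_2\leq 2J_k\Vert\nabla
f\Vert_2$.

Let $F$ be $1$-Lipschitz with median zero, and put $G(t)=\mu(F>t)$. Applying the
above to $f=\min((F-t)_+,4J_k)$ we see that
\begin{equation*}
G(t+4J_k)\leq G(t)/4\quad\text{whenever }G(t)\leq v_k.
\end{equation*}
The ratios $v_k/v_{k+1}$ are bounded, so a bounded number of such steps leads
from level $v_k$ to level $v_{k+1}$. With $\Sigma_k=J_1+\dots+J_k$ this gives
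$G(C\Sigma_k)\leq v_{k+1}\leq e^{-k}$. The same holds for $-F$. Since the $J_k$
are nonincreasing we have $\Sigma_{jm}\leq j\Sigma_m$, and hence
\begin{equation*}
\mu(\vert F\vert>Cj\Sigma_m)\leq 2e^{-jm}\quad(j=1,2,\ldots).
\end{equation*}
Summation over $j$ yields $\Vert F\Vert_{2m}\leq C\Sigma_m$.
\end{proof}

\section{Applications}\label{sec:applications}

We start with statements in a fixed dimension and then turn to those in which
the dependence on the dimension is the point.

\subsection{Criteria in a fixed dimension}

\begin{theorem}\label{thm:fixed}
Let $\mu$ be a log-concave measure on $\Rd$ and let $1<\alpha<\infty$.
\begin{enumerate}
\item $J_m(\mu)=O(m^{1/\alpha-1})$ if and only if $\int\exp(\epsilon\vert
x\vert^\alpha)\,d\mu<\infty$ for some $\epsilon>0$.
\item $J_m(\mu)\to 0$ if and only if $\int\exp(\lambda\vert
x\vert)\,d\mu<\infty$ for all $\lambda>0$.
\end{enumerate}
\end{theorem}

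\begin{proof}
The integrability conditions are equivalent to $\Vert\,\vert
X\vert\,\Vert_p=O(p^{1/\alpha})$ and $\Vert\,\vert X\vert\,\Vert_p=o(p)$,
respectively. They are sufficient by Theorem~\ref{thm:main}(2). They are
necessary by Proposition~\ref{prop:converse}, since $\Vert\,\vert
X\vert\,\Vert_p\leq\E\vert X\vert+R_p$.
\end{proof}

For positive densities on the line the second part is Lubinsky's criterion.

\subsection{Gaussian rate}

\begin{proof}[Proof of Theorem~\ref{thm:gaussianrate}]
The lower bound in \eqref{eq:gaussianrate} is contained in
Theorem~\ref{thm:quoted}(1). The upper bound follows from
Theorem~\ref{thm:main}(1) and \eqref{eq:herbst}. The criterion is the case
$\alpha=2$ of Theorem~\ref{thm:fixed}.
\end{proof}

The constant can also be read off from the one-dimensional marginals. Let
$\omega(\mu)$ be the smallest $\omega$ such that
$\E\exp((X\cdot\theta)^2/\omega^2)\leq 2$ for all unit vectors $\theta$.
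Herbst's argument gives $\omega^2\leq C\rho$, and it was recently proved in
\cite[Theorem 1.1]{OpenAI} that $\rho\leq C\omega^2$ for log-concave measures.
Inserting this in Theorem~\ref{thm:gaussianrate} we obtain:

\begin{corollary}\label{cor:subgaussian}
For every log-concave measure $\mu$ on $\Rd$,
\begin{equation*}
c\,\omega(\mu)^2\leq K(\mu)\leq C\left(\omega(\mu)^2+\sigma(\mu)^2\log
2d\right).
\end{equation*}
In particular, if $\omega(\mu)\leq 1$ and $\epsilon>0$, then every $1$-Lipschitz
function is within $\epsilon$ in $L_2(\mu)$ of a polynomial of degree at most
$C\epsilon^{-2}\log 2d$.
\end{corollary}

This is the only place where \cite{OpenAI} is used. On the line the upper bound
$K\leq C\omega^2$ already follows from Theorem~\ref{thm:main}(2).

\subsection{Slower rates}

When the concentration is weaker than Gaussian, the logarithmic term is soon
negligible and we obtain the exact order, uniformly in the dimension.

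\begin{corollary}\label{cor:slower}
Let $0\leq\beta<1/2$ and $0<b_1\leq b_2$, and suppose that $b_1p^{1-\beta}\leq
R_p(\mu)\leq b_2p^{1-\beta}$ for all $p\geq 2$. Then
\begin{equation*}
c(b_1,b_2)\,m^{-\beta}\leq J_m(\mu)\leq Cb_2\,m^{-\beta}\quad\text{whenever }
m^{1-2\beta}\geq\log 2d.
\end{equation*}
The upper bound uses only the upper bound on $R_p(\mu)$.
\end{corollary}

\begin{proof}
Since $\sigma\leq R_2\leq 2b_2$, Theorem~\ref{thm:main}(1) gives $J_k\leq
Cb_2(k^{-\beta}+\sqrt{k^{-1}\log 2d})$ for all $k$. This proves the upper bound
and shows that $J_1+\dots+J_m\leq Cb_2m^{1-\beta}$. For every integer $n\geq 1$,
Proposition~\ref{prop:converse} now gives
\begin{equation*}
cb_1\sqrt n\,m^{1-\beta}\leq\sum_{k=1}^{nm}J_k\leq Cb_2m^{1-\beta}+nmJ_m.
\end{equation*}
The lower bound follows on choosing $n$ large in terms of $b_2/b_1$.
\end{proof}

\subsection{Product measures}

For a product only the dimensions of the factors enter.

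\begin{theorem}\label{thm:products}
Let $\mu$ be a finite product of log-concave measures $\mu^{(i)}$ on $\R^{d_i}$.
Then
\begin{equation*}
K(\mu)\leq C\max_i\left(\rho(\mu^{(i)})+\sigma(\mu^{(i)})^2\log 2d_i\right).
\end{equation*}
If all factors are one-dimensional, then $c\rho(\mu)\leq K(\mu)\leq C\rho(\mu)$.
\end{theorem}

\begin{proof}
We may assume that the maximum is finite. Let $s$ be a large universal multiple
of it. By \eqref{eq:herbst} each factor satisfies $R_p\leq\sqrt{ps/2}$ for all
$p\geq 2$, and by Theorem~\ref{thm:admissible} it has a $(k,s,L)$-admissible
measure for every $k\geq 1$.

Consider one factor. We apply Lemma~\ref{lem:Ltwo} with $p=2k/\epsilon_0$, and
Proposition~\ref{prop:Lone} with $\eta=e^{-2/\epsilon_0}/8$ and $t=N(L,\eta)s$.
This shows that $\Vert Q_tg\Vert_2\leq 4^{-k}\Vert g\Vert_2$ for all polynomials
$g$ orthogonal to $\poly_{<k}$. Write an arbitrary polynomial as $g=\sum_kg_k$,
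with $g_k\in\poly_{<k+1}$ orthogonal to $\poly_{<k}$. Since $Q_t$ preserves
constants and means, the Cauchy--Schwarz inequality gives
\begin{equation*}
\Vert Q_tg\Vert_2^2\leq\Vert g_0\Vert_2^2+\Bigl(\sum_{k\geq 1}4^{-k}\Vert
g_k\Vert_2\Bigr)^2\leq\sum_{k\geq 0}4^{-k}\Vert g_k\Vert_2^2.
\end{equation*}
The polynomials are dense, because $J_m\to 0$. Hence $Q_t$ is the composition of
the operator $g\mapsto\sum_k2^{-k}g_k$ and a contraction.

The operator $Q_t$ for $\mu$ is the tensor product of those for the factors, and
degrees add. Therefore $\Vert Q_tg\Vert_2\leq 2^{-m}\Vert g\Vert_2$ for all $g$
orthogonal to $\poly_{<m}$ in $L_2(\mu)$. Since
$J_1(\mu)^2\leq\rho(\mu)=\max_i\rho(\mu^{(i)})$, Lemma~\ref{lem:telescope} gives
$K(\mu)\leq Cs$. The last statement follows from this and
Theorem~\ref{thm:quoted}(1).
\end{proof}

\begin{remark}
Theorem~\ref{thm:products} supports the expectation that $K(\mu)\leq C\rho(\mu)$
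for all log-concave measures. We have not been able to prove this. In our
argument the logarithm is needed for \eqref{eq:beta}, where the posterior
covariance has to be small in all directions at once.
\end{remark}

\appendix

\section{The posterior covariance}\label{app:covariance}

The following estimate goes back to Eldan \cite{Eldan}; for isotropic measures
see Klartag and Lehec \cite{KlartagLehec}. We include the standard argument
because we need it without isotropy and with the KLS theorem inserted.

\begin{proposition}\label{prop:covariance}
Let $\mu$ be a log-concave measure on $\Rd$ and $\sigma=\sigma(\mu)$. Then
\begin{equation*}
\mu_u\left(\Vert A_u\Vert>2\sigma^2\right)\leq d\exp(-cu/\sigma^2)\quad(u>0).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\E_t$ denote conditional expectation given $tX+B_t$. Put $\xi=X-\E_tX$ and
$\Gamma_t=\E_t\,\xi\xi^{T}$. Then $\Gamma_{1/u}$ has the law of $A_u(Y_u)$. The
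equation of stochastic localization \cite{Eldan,KlartagLehec} reads
\begin{equation*}
d\Gamma_t=\sum_{k=1}^dH_k\,d\widetilde B^k_t-\Gamma_t^2\,dt,\qquad
H_k=\E_t\,\xi_k\,\xi\xi^{T},
\end{equation*}
where $\widetilde B$ is a Brownian motion.

For a unit vector $\theta$ put $H_\theta=\sum_k\theta_kH_k$. By symmetry
$\theta^{T}(\sum_kH_k^2)\theta=\Vert H_\theta\Vert_{\mathrm{HS}}^2$. The
Cauchy--Schwarz inequality and Theorem~\ref{thm:quoted}(5), applied to the
posterior, give
\begin{equation*}
\Vert H_\theta\Vert_{\mathrm{HS}}^2=\E_t(\theta\cdot\xi)(\xi^{T}H_\theta\xi)\leq
C\Vert\Gamma_t\Vert\left(\E_t\vert H_\theta\xi\vert^2\right)^{1/2}\leq
C\Vert\Gamma_t\Vert^{3/2}\Vert H_\theta\Vert_{\mathrm{HS}}.
\end{equation*}
Hence $\sum_kH_k^2\leq C\sigma^6I$ up to the first time $\tau$ at which
$\Vert\Gamma_t\Vert=2\sigma^2$.

Let $N_t$ be the martingale part of $\Gamma_t$, stopped at $\tau$. The second
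derivative of $N\mapsto\tr e^N$ in a symmetric direction $H$ is at most
$\tr(e^NH^2)$. It\^o's formula therefore gives $\E\tr e^{\lambda N_t}\leq
d\exp(C\lambda^2\sigma^6t)$ for $\lambda>0$. Since
$\Gamma_{t\wedge\tau}\leq\sigma^2I+N_t$, the largest eigenvalue of $N_t$ is at
least $\sigma^2$ when $\tau\leq t$. Thus
\begin{equation*}
\Prob(\tau\leq t)\leq d\exp(-\lambda\sigma^2+C\lambda^2\sigma^6t).
\end{equation*}
Optimizing over $\lambda$ and putting $t=1/u$ proves the proposition.
\end{proof}

\end{document}
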